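% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title Superspecial representations and the modular Saxl problem
\endtitle
\endtopmatter
\document

\define\Ind{\text{\rm Ind}}
\define\End{\text{\rm End}}
\define\Hom{\text{\rm Hom}}
\define\reg{\text{\rm reg}}
\define\sgn{\text{\rm sgn}}
\define\tr{\text{\rm tr}}

\head Introduction\endhead
\subhead 0.1\endsubhead
Let $m\ge1$, $N=m(m+1)/2$ and $\rho_m=(m,m-1,\dots,1)$. Let $K$ be an
algebraically closed field of characteristic $p\ge0$, and let $V$ be the
Specht module of the symmetric group $S_N$ over $K$ attached to $\rho_m$.
Saxl conjectured (see \cite{PPV}) that for $p=0$ every simple module occurs in
$V\otimes V$. This was proved in \cite{OAI}; an exposition is given in \cite{S1}.

Equivalently, $V\otimes V$ is a faithful $KS_N$-module. For any $p$, faithfulness
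means that every indecomposable projective module is a direct summand. By the
{\it modular Saxl problem} we mean the problem of deciding for which $m,p$ the
module $V\otimes V$ is faithful. Bessenrodt, Bowman and Sutton \cite{BBS}
raised it for $p=2$ and conjectured that in this case the answer is always
positive.

The theorem of \cite{OAI} answers the question when $p>N$. For $0<p\le N$ it shows
that every simple module is a composition factor of $V\otimes V$. This implies
that $V\otimes V\otimes V$ is faithful whenever $V$ is projective (for $p=2$ see
\cite{HR}). About the square itself we know of no earlier results beyond the
detection of particular summands, as in \cite{BBS}.

In this paper we solve the problem for all $m$ and all $p\ne2$. The module
$V\otimes V$ is faithful exactly when $p=0$ or $p\ge2m+1$, and it then contains
the projective cover of any simple module $D$ at least $2^{m-N}\dim D$ times.

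The bound is new even for $p=0$, where it gives a short proof of Saxl's
conjecture, independent of \cite{OAI}. Since the multiplicity of $D$ is at most
$\dim D$, it determines every multiplicity up to a factor $2^{N-m}$. For $D=V$
our bound is $\sqrt{N!}\,e^{-O(N)}$, while the one obtained in
\cite{S1, 9.1} from the method of \cite{OAI} is $e^{\Theta(N)}$. (For this
particular $D$ the precise asymptotics are found in \cite{S2}.)

For $p=2$ we fall short of the conjecture of \cite{BBS}. We prove that
$V\otimes V\otimes B$ is faithful, where $B$ is the basic spin module. Thus the
third factor in \cite{HR}, of dimension $\sqrt{N!}\,e^{-O(N)}$, is replaced by one
of dimension less than $2^{N/2}$. We also prove that $V\otimes V$ is faithful for
a certain Young subgroup with two blocks.

\subhead 0.2\endsubhead
Our starting point is Lusztig's notion \cite{L} of a superspecial representation
of a Weyl group: a special representation whose generic degree vanishes at $-1$
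to the largest possible order. In type $A$ this condition selects the staircase.
In types $B$ and $D$ it selects a pair of staircases.

We relate the three types to each other. The restriction of the superspecial
character of $S_N$ to a suitable Young subgroup contains the outer product of the
superspecial characters of types $D$ and $B$, each restricted to its symmetric
group. These are in turn induced from four superspecial characters of type $A$ of
about half the height. The resulting recursion survives squaring, and in positive
characteristic it can be carried out with projective characters.

The staircase character is proportional to the product of a spin character and
the basic spin character. This was used for Saxl's conjecture by Bessenrodt
\cite{B2}, and for its analogue for Weyl groups in \cite{CGO}. The identities
in 2.4 and 2.5 are also known (see \cite{W}, \cite{B1}); we include proofs. As far
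as we know, the recursion is new.

The theorem is stated in \S1, and \S2 contains the character identities.
The cases $p\ne2$ and $p=2$ are treated in \S3 and \S4. Some complements are
given in \S5.

\subhead 0.3. Notation\endsubhead
For $k\ge0$ we set $N_k=k(k+1)/2$. For a partition $\kappa$ we write
$\ell(\kappa)$ for its number of parts, $h(\kappa)$ for the product of its hook
lengths and $\chi^\kappa$ for the corresponding irreducible character. We set
$\chi_k=\chi^{\rho_k}$. The number of cycles of $w\in S_n$, fixed points included,
is $c(w)$. The regular character of a finite group is $\reg$. Restrictions of
class functions to subgroups are often left implicit.

\head 1. Statement of the theorem\endhead
\subhead 1.1\endsubhead
Let $G$ be a finite group. For a simple $KG$-module $D$, let $P(D)$ be its
projective cover and let $\Phi_D$ be the character of the lift of $P(D)$ to
characteristic $0$. (If $p=0$, this is the character of $D$.)

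For class functions $f,f'$ on $G$ we write $f\ge f'$ if $f-f'$ is a linear
combination of the $\Phi_D$ with nonnegative real coefficients. We say that $f$ is
{\it effective} if, on $p$-regular elements, it is a linear combination of Brauer
characters with nonnegative real coefficients. Ordinary characters are effective.
We use the following standard facts (see \cite{Se, Part III}).

(a) The relation $\ge$ is preserved by induction and restriction. If $f\ge0$ and
$f'\ge0$, then $f\boxtimes f'\ge0$.

(b) If $f\ge0$ and $f'$ is effective, then $ff'\ge0$.

(c) If $p>0$ and $\chi$ is an irreducible character with $|G|/\chi(1)$ prime to $p$,
then $\chi\ge0$, and its reduction is a simple projective module.

(d) The $\Phi_D$ are linearly independent and $\reg=\sum_D\dim(D)\Phi_D$. Hence, if
a projective module has character $f\ge\epsilon\,\reg$, it contains $P(D)$ at
least $\epsilon\dim D$ times.

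The hook lengths of $\rho_k$ take the values $1,3,\dots,2k-1$. Hence:

(e) If $p=0$, $p=2$ or $p\ge2m+1$, then $\chi_k\ge0$ for all $k\le m$, and $V$ is
projective.

For $p=2$, the {\it basic spin module} $B$ of $S_N$ is the unique composition factor
of the reduction of a basic spin representation of the double cover of $S_N$. It
is self-dual, of dimension $2^{\lfloor(N-1)/2\rfloor}$ (see \cite{Be}). We set
$$u=\lceil m/2\rceil,\quad v=\lfloor m/2\rfloor,\quad
Y=S_{u^2}\times S_{v(v+1)}\subset S_N.$$

\proclaim{Theorem 1.2} Let $D$ be any simple $KS_N$-module.

(i) If $p=0$ or $p\ge2m+1$, then $P(D)$ occurs as a direct summand of $V\otimes V$
at least $2^{m-N}\dim D$ times. In particular $V\otimes V$ is faithful.

(ii) If $2<p<2m+1$, then $V\otimes V$ is not faithful.

(iii) If $p=2$, then $P(D)$ occurs as a direct summand of $V\otimes V\otimes B$ at
least $2^{m-N}\dim B\dim D$ times.

(iv) If $p=2$, then $V\otimes V$ is a faithful $KY$-module.
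\endproclaim
The four parts are proved in 3.3, 3.4, 4.2 and 4.3 respectively.

\head 2. Superspecial characters and Schur $P$-functions\endhead
\subhead 2.1\endsubhead
Let $\lambda$ be a strict partition of $n$. Let $\pi_\lambda$ be the class function
on $S_n$ whose Frobenius characteristic is the Schur $P$-function $P_\lambda$.
We recall the following from \cite{M, III.8} and \cite{St}.

(a) The $\pi_\lambda$ form a basis of the class functions supported on the elements
of odd order, and
$$\frac1{n!}\sum_{w\in S_n}2^{-c(w)}\pi_\lambda(w)\pi_{\lambda'}(w)
=2^{-\ell(\lambda)}\delta_{\lambda,\lambda'}.$$

(b) $\pi_\lambda=\sum_\kappa g_{\lambda\kappa}\chi^\kappa$ with
$g_{\lambda\kappa}\in\bold N$, and $\pi_{\rho_k}=\chi_k$.

(c) $P_\lambda P_{\lambda'}$ is a linear combination of $P$-functions with
coefficients in $\bold N$, in which $P_{\lambda+\lambda'}$ has coefficient $1$.

(d) $\pi_\lambda(1)=2^{n-\ell(\lambda)}g_\lambda$, where
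$$g_\lambda=\frac{n!}{\prod_i\lambda_i!}
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.$$

\subhead 2.2\endsubhead
Consider the complex Clifford algebra with anticommuting generators
$e_1,\dots,e_n$ satisfying $e_i^2=1$. The elements $-1$ and $(e_i-e_j)/\sqrt2$
($i\ne j$) generate a double cover $\tilde S_n$ of $S_n$. An element $w\in S_n$
of odd order has a unique lift $\hat w$ of odd order. Let $b(w)$ be $2^{n/2}$ times
the coefficient of $1$ when $\hat w$ is written in the monomial basis.

For a $k$-cycle with $k$ odd, this coefficient is $\pm2^{-(k-1)/2}$. It is also
multiplicative over disjoint cycles. Hence:

(a) $b(w)^2=2^{c(w)}$, and the restriction of $b$ to $S_j\times S_{n-j}$ is
$b\boxtimes b$.

We extend both $b$ and $1/b$ by zero to the elements of even order. The Clifford
algebra, acted on by left multiplication, is a direct sum of basic spin
representations. So for $p=2$ the function $b$ is a positive multiple of the Brauer
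character of the basic spin module.

For a strict partition $\lambda$ of $n$ we set
$$\theta_\lambda=2^{\ell(\lambda)/2}\pi_\lambda/b.$$
Let $\zeta_\lambda$ be the sum of the one or two irreducible spin characters of
$\tilde S_n$ attached to $\lambda$. By Schur's theorem (see \cite{St, \S7}):

\noindent --- $\zeta_\lambda$ vanishes on the preimages of the elements of even order;

\noindent --- $w\mapsto\zeta_\lambda(\hat w)$ is a positive multiple of
$\theta_\lambda$ on the elements of odd order;

\noindent --- each irreducible constituent of $\zeta_\lambda$ has degree $g_\lambda$
times a power of $2$.

We show:

(b) If $p=2$, then $\theta_\lambda$ is effective.

(c) Assume that $p=0$ or $p\ge2m+1$. If $\lambda,\lambda'$ are strict partitions of
$n$ with all parts $\le m$, then $\theta_\lambda\theta_{\lambda'}\ge0$.

For $p=2$ the central element $-1$ acts trivially on every simple
$K\tilde S_n$-module. So $w\mapsto\zeta_\lambda(\hat w)$ is a Brauer character of
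$S_n$, and (b) follows.

In (c), the product $\zeta_\lambda\zeta_{\lambda'}$ is a character of $S_n$, and it
is a positive multiple of $\theta_\lambda\theta_{\lambda'}$. This suffices if
$p=0$. If $p\ge2m+1$, then the numbers $\lambda_i!$ and $\lambda_i\pm\lambda_j$
($i<j$) are prime to $p$. By 2.1(d) and 1.1(c) we have $\zeta_\lambda\ge0$ on
$\tilde S_n$. Therefore $\zeta_\lambda\zeta_{\lambda'}$ is the character of a
projective $K\tilde S_n$-module on which $-1$ acts trivially, that is, of a
projective $KS_n$-module. This proves (c).

\subhead 2.3\endsubhead
According to \cite{L, 1.6--1.8}, the superspecial representations of the classical
Weyl groups are the following:

\noindent --- in type $A_{N_k-1}$, the one labelled by $\rho_k$;

\noindent --- in type $D_{a^2}$, the one labelled by the pair $(\rho_a,\rho_{a-1})$;

\noindent --- in type $B_{a^2+a}$, the one labelled by the pair $(\rho_a,\rho_a)$.

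We treat the last two cases together. Let $a\ge1$, $d\in\{a,a+1\}$ and $n=ad$.
(For $a=d=1$ the group is trivial.) The restriction of the superspecial character
to the subgroup $S_n$ is
$$E=\Ind_{S_{N_a}\times S_{N_{d-1}}}^{S_n}(\chi_a\boxtimes\chi_{d-1}).$$
Let $R=(d^a)$ be the rectangle with $a$ rows of length $d$. Let
$\tau=\rho_a+\rho_{d-1}$; it has $a$ parts $\tau_i=a+d+1-2i$. We show:
$$g_\tau=\chi^R(1),\qquad h(R)=2^{n-a}h(\rho_a)h(\rho_{d-1}).\tag a$$

For $i<j$ we have $(\tau_i-\tau_j)/(\tau_i+\tau_j)=(j-i)/(a+d+1-i-j)$. For fixed $j$
we have
$$\tau_j!\prod_{i<j}(a+d+1-i-j)=(a+d-j)!.$$
Thus 2.1(d) gives $g_\tau=n!\prod_{i<j}(j-i)/\prod_j(a+d-j)!$, which is Frobenius'
formula for $\chi^R(1)$.

The second equality holds for $a=d=1$. Note that
$h(\rho_k)/h(\rho_{k-1})=1\cdot3\cdots(2k-1)$. Passing from $(a,d)=(a,a)$ to
$(a,a+1)$ multiplies both sides by
$$(2a)!/a!=2^a\cdot1\cdot3\cdots(2a-1).$$
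Passing from $(a,a+1)$ to $(a+1,a+1)$ multiplies both sides by
$$(2a+1)!/a!=2^a\cdot1\cdot3\cdots(2a+1).$$
This proves (a).

\subhead 2.4\endsubhead
In the setup of 2.3 we show:

(a) The restriction of $\chi^R$ to $S_{N_a}\times S_{N_{d-1}}$ contains
$\chi_a\boxtimes\chi_{d-1}$ exactly once.

(b) $E=\pi_\tau$.

(c) $b^2\chi^R=2^a\pi_\tau$.

The skew diagram $R/\rho_a$ is $\rho_{d-1}$ rotated through $180^\circ$. This gives (a).

By 2.1(b),(c), $E-\pi_\tau$ is a combination of the $\pi_\lambda$ with nonnegative
coefficients. By 2.3(a) and 2.1(d),
$$E(1)=\frac{n!}{h(\rho_a)h(\rho_{d-1})}=2^{n-a}\chi^R(1)=\pi_\tau(1).$$
Since every $\pi_\lambda(1)$ is positive, (b) follows.

By 2.1(a),(b) and 2.2(a) we have
$$b^2\chi^R=\sum_\lambda2^{\ell(\lambda)}g_{\lambda R}\,\pi_\lambda.$$
By (a), (b) and Frobenius reciprocity, $g_{\tau R}=1$. Evaluating at $1$ gives
$\chi^R(1)=\sum_\lambda g_{\lambda R}\,g_\lambda$. Since $\chi^R(1)=g_\tau$, we get
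$g_{\lambda R}=0$ for all $\lambda\ne\tau$. This proves (c).

\subhead 2.5\endsubhead
We identify a subset $\alpha$ of $\{1,\dots,m\}$ with the strict partition whose
parts are its elements. We write $|\alpha|$ for the sum of these elements and
$\bar\alpha$ for the complementary subset. For $0\le j\le N$ let
$Y_j=S_j\times S_{N-j}$. We show that on $Y_j$ we have
$$\chi_m=\sum_{|\alpha|=j}\pi_\alpha\boxtimes\pi_{\bar\alpha},\qquad
\theta_{\rho_m}=\sum_{|\alpha|=j}\theta_\alpha\boxtimes\theta_{\bar\alpha}.\tag a$$

Let $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. For two sets of variables $x,y$ we have
$$Q_{\rho_m}(x,y)=\sum_\alpha Q_\alpha(x)\,Q_{\rho_m/\alpha}(y).$$
Here $Q_{\rho_m/\alpha}$ is the generating function of the shifted tableaux of shape
$\rho_m/\alpha$ with entries $1'<1<2'<2<\cdots$ (see \cite{M, III.8}).

The shifted diagram of $\rho_m$ is $\{(r,s);1\le r\le s\le m\}$. The reflection
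$(r,s)\mapsto(m+1-s,m+1-r)$ carries $\rho_m/\alpha$ to the shifted diagram of
$\bar\alpha$. Use finitely many letters, reverse their order, and exchange primed
with unprimed letters. Together with the reflection, this is a bijection between
the tableaux of the two shapes. Since $Q_{\bar\alpha}$ is symmetric, we obtain
$Q_{\rho_m/\alpha}=Q_{\bar\alpha}$.

As $\ell(\alpha)+\ell(\bar\alpha)=m$, the first equality in (a) follows. The second
is obtained from it by multiplying by $2^{m/2}/b$ and using 2.2(a).

\head 3. The case $p\ne2$\endhead
\subhead 3.1\endsubhead
The notation of this subsection is used for all $p$. Assume that $m\ge2$. Let $\mu$
be the set of odd numbers and $\nu$ the set of even numbers in $\{1,\dots,m\}$. Then
$$\mu=\rho_u+\rho_{u-1},\qquad\nu=\rho_v+\rho_v,\qquad Y=Y_{|\mu|}.$$
Thus $\pi_\mu$ and $\pi_\nu$ come from the superspecial characters of types
$D_{u^2}$ and $B_{v^2+v}$, by 2.4(b). We set
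$$H=S_{N_u}\times S_{N_{u-1}}\times S_{N_v}\times S_{N_v}\subset Y,\qquad
t=\chi_u\boxtimes\chi_{u-1}\boxtimes\chi_v\boxtimes\chi_v,$$
$$\theta=\theta_{\rho_m}=2^{m/2}\chi_m/b,\qquad\xi=\theta_\mu\boxtimes\theta_\nu,\qquad
\psi=\chi^{(u^u)}\boxtimes\chi^{((v+1)^v)}.$$
Here $t$ is a function on $H$, $\theta$ is a function on $S_N$, and $\xi,\psi$ are
functions on $Y$. By 2.4(b),(c) we have
$$\pi_\mu\boxtimes\pi_\nu=\Ind_H^Y(t)=2^{-m}b^2\psi.\tag a$$
Multiplying by $2^{m/2}/b$ gives two expressions for $\xi$:
$$\xi=2^{m/2}\,\Ind_H^Y(t/b)=2^{-m/2}\,b\psi.\tag b$$
By 2.4(a):

(c) The function $\psi-t$ on $H$ is a character or zero.

The number of subsets of $\{1,\dots,N\}$ stable under $w$ is $2^{c(w)}$. Hence, for
any class function $f$ on $S_N$ supported on the elements of odd order,
$$b^2f=\sum_{j=0}^N\Ind_{Y_j}^{S_N}(f).\tag d$$
The subgroups $Y_j$ and $Y_{N-j}$ are conjugate, and $u^2\ne v(v+1)$. So the term
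$\Ind_Y^{S_N}(f)$ occurs twice in (d). Finally we note:

(e) The integers $u,u-1,v,v$ are less than $m$ and their sum is $2m-1$. Moreover
$N_u+N_{u-1}+2N_v=N$.

\subhead 3.2\endsubhead
Assume that $m\ge2$, and that $p=0$ or $p\ge2m+1$. We show:
$$2^{m-1}\chi_m^2\ge\Ind_H^{S_N}(t^2).\tag a$$

By 2.5(a), on $Y_j$ we have
$$\theta^2=\sum_{|\alpha|=|\beta|=j}
(\theta_\alpha\theta_\beta)\boxtimes(\theta_{\bar\alpha}\theta_{\bar\beta}).$$
By 2.2(c) every term is $\ge0$. On $Y$, the term with $\alpha=\beta=\mu$ is $\xi^2$.
Applying 3.1(d) to $f=\theta^2$, we obtain
$$2^m\chi_m^2=b^2\theta^2\ge2\,\Ind_Y^{S_N}(\xi^2).$$
Multiplying together the two expressions for $\xi$ in 3.1(b) gives
$$\xi^2=\Ind_H^Y(\psi t).$$
By 1.1(e) we have $t\ge0$. Hence $\psi t\ge t^2$, by 3.1(c) and 1.1(b). This proves (a).

\subhead 3.3\endsubhead
We show by induction on $m\ge0$ that, if $p=0$ or $p\ge2m+1$, then
$$\chi_m^2\ge2^{m-N_m}\reg.\tag a$$
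For $m\le1$ the group is trivial and (a) is an equality. Let $m\ge2$. By the
induction hypothesis and 3.1(e), we have $t^2\ge2^{2m-1-N}\reg$ on $H$. Now 3.2(a)
gives $2^{m-1}\chi_m^2\ge2^{2m-1-N}\reg$ on $S_N$, which is (a).

The module $V\otimes V$ is projective with character $\chi_m^2$. So Theorem 1.2(i)
follows from (a) and 1.1(d).

\subhead 3.4\endsubhead
Assume that $2<p<2m+1$. Then $p$ is a hook length of $\rho_m$, so it divides
$h(\rho_m)$. Let $L$ be the Specht module of $\rho_m$ over $\bold Z$. By Schur's lemma,
$$\sum_{w\in S_N}wFw^{-1}=h(\rho_m)\,\tr(F)\cdot1\qquad\text{for }F\in\End_{\bold Z}(L).$$
Hence $\sum_ww$ acts as zero on $\End_K(V)$.

Since $\rho_m$ is self-conjugate, we have $V^*\cong V\otimes\sgn$ by \cite{J, 8.15}.
Therefore the nonzero element $\sum_w\sgn(w)w$ of $KS_N$ annihilates $V\otimes V$.
This proves Theorem 1.2(ii).

\head 4. The case $p=2$\endhead
\subhead 4.1\endsubhead
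In this section $p=2$. The argument of 3.2 does not apply, since 2.2(c) fails
(see 5.3). We use instead that $\chi_m\ge0$ and $t\ge0$, by 1.1(e), and that
$\theta_\alpha$ and $b$ are effective. For $m\ge2$ we show:
$$2^{m-1}\chi_m^2b\ge\Ind_H^{S_N}(t^2b).\tag a$$

By 2.5(a) and 2.2(b), $\theta$ is effective on every $Y_j$, and $\theta-\xi$ is
effective on $Y$. By 1.1(b) it follows that

\noindent --- $\chi_m\theta\ge0$ on every $Y_j$;

\noindent --- $\chi_m\theta\ge\chi_m\xi$ on $Y$;

\noindent --- $t\theta\ge t\xi$ on $H$.

Applying 3.1(d) to $f=\chi_m\theta$, we obtain
$$2^{m/2}\chi_m^2b=b^2\chi_m\theta\ge2\,\Ind_Y^{S_N}(\chi_m\xi).$$
The first expression for $\xi$ in 3.1(b) gives
$$\chi_m\xi=\Ind_H^Y(2^{m/2}\chi_mt/b)=\Ind_H^Y(t\theta)\ge\Ind_H^Y(t\xi).$$
Since $tb\ge0$, the second expression in 3.1(b) together with 3.1(c) gives
$$t\xi=2^{-m/2}tb\psi\ge2^{-m/2}t^2b\qquad\text{on }H.$$
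The last three displays imply (a).

\subhead 4.2\endsubhead
We show by induction on $m\ge0$ that
$$\chi_m^2b\ge2^{m-N_m}\,b(1)\,\reg,\tag a$$
where $b(1)=2^{N_m/2}$. For $m\le1$ this is an equality. Let $m\ge2$. By the induction
hypothesis, 2.2(a) and 3.1(e), we have
$$t^2b\ge2^{2m-1-N}\,2^{N/2}\,\reg\qquad\text{on }H.\tag b$$
Now (a) follows from (b) and 4.1(a).

The Brauer character of $B$ is $(\dim B/b(1))\,b$. So $V\otimes V\otimes B$ is
projective with character $(\dim B/b(1))\,\chi_m^2b$. Theorem 1.2(iii) follows from
(a) and 1.1(d).

\subhead 4.3\endsubhead
We prove Theorem 1.2(iv); we may assume that $m\ge2$. Let
$\pi=\pi_\mu\boxtimes\pi_\nu$. By 2.5(a) and 2.1(b), $\chi_m-\pi$ is effective on $Y$.
We have $\chi_m\ge0$. By 3.1(a) we also have $\pi=\Ind_H^Y(t)\ge0$. Using 1.1(b)
twice, and then 3.1(a),(c), we obtain on $Y$
$$\chi_m^2\ge\chi_m\pi\ge\pi^2=2^{-m}\,\Ind_H^Y(tb^2\psi)\ge2^{-m}\,\Ind_H^Y(t^2b^2).$$
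We multiply 4.2(b) by the effective function $b$ and note that
$b\cdot\reg=b(1)\reg$. This shows that $t^2b^2\ge\epsilon\,\reg$ on $H$ for some
$\epsilon>0$. Hence $\chi_m^2\ge2^{-m}\epsilon\,\reg$ on $Y$, and 1.1(d) applies.

This completes the proof of Theorem 1.2.

\head 5. Complements\endhead
\subhead 5.1\endsubhead
For $p=0$, Theorem 1.2(i) gives the first of the following inequalities for Kronecker
coefficients; the second is standard:
$$2^{-m(m-1)/2}\,\chi^\kappa(1)\le\langle\chi_m^2,\chi^\kappa\rangle\le\chi^\kappa(1)
\qquad\text{for all }\kappa\vdash N.$$
An exponentially small factor on the left cannot be avoided. Indeed, if
$\chi_m^2\ge\epsilon\,\reg$, then $\epsilon\le\chi_m(1)^2/N!$. By the hook length
formula this ratio is $(e^2/8)^{N+o(N)}$.

\subhead 5.2\endsubhead
Let $p=2$. For every simple module $D'$, Theorem 1.2(iii) gives
$$\Hom_{S_N}(V\otimes V,B\otimes D')\cong\Hom_{S_N}(V\otimes V\otimes B,D')\ne0.$$
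Since $V\otimes V$ is projective, we deduce:

(a) $B\otimes D'$ has a composition factor $D$ such that $P(D)$ is a direct summand of
$V\otimes V$.

So the conjecture of \cite{BBS} holds for every $D$ which is the only composition
factor of some $B\otimes D'$. This applies to $D=B$. If $N=2k$ with $k$ odd, it also
applies to the simple modules labelled by $(k-j,k-j-1,j+1,j)$ with $0\le j<(k-1)/2$,
since these are of the form $B\otimes D'$ by \cite{GJ}.

The inequality $\pi^2\ge2^{-m}\epsilon\,\reg$ obtained in 4.3 also has the following
consequence.

(b) Let $E$ be the restriction to $S_n$ of a superspecial character of type $B_n$
or $D_n$. For $p=2$, the projective $KS_n$-module with character $E$ has a faithful
tensor square.

\subhead 5.3\endsubhead
For $p=2$ the proof in 3.2 fails only at its use of 2.2(c). For example,
$\theta_{(5)}^2$ is a positive multiple of the sum of the five hook characters of
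$S_5$. In this sum the coefficient of $\Phi_D$ is $-1$ when $D$ is the basic spin
module. The extra factor $b$ in 4.1 turns one factor $\theta$ into the projective
character $\chi_m$, which allows us to discard the remaining terms. We do not know
how to remove this factor, and the conjecture of \cite{BBS} remains open.

\widestnumber\key{ABCD}
\Refs
\ref\key{Be}\by D.J.Benson\paper Spin modules for symmetric groups\jour J. London Math. Soc.\vol38\yr1988\pages250-262\endref
\ref\key{B1}\by C.Bessenrodt\paper On mixed products of complex characters of the double covers of the symmetric groups\jour Pacific J. Math.\vol199\yr2001\pages257-268\endref
\ref\key{B2}\by C.Bessenrodt\paper Critical classes, Kronecker products of spin characters, and the Saxl conjecture\jour Algebr. Comb.\vol1\yr2018\pages353-369\endref
\ref\key{BBS}\by C.Bessenrodt, C.Bowman and L.Sutton\paper Kronecker positivity and 2-modular representation theory\jour Trans. Amer. Math. Soc. Ser. B\vol8\yr2021\pages1024-1055\endref
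\ref\key{CGO}\by Y.Chen, F.Gu and W.Osborne\paper Spin representations of finite Coxeter groups and generalisations of Saxl's conjecture\jour arXiv:2409.17540\endref
\ref\key{GJ}\by J.Graham and G.James\paper On a conjecture of Gow and Kleshchev concerning tensor products\jour J. Algebra\vol227\yr2000\pages767-782\endref
\ref\key{HR}\by N.Harman and C.Ryba\paper A tensor-cube version of the Saxl conjecture\jour Algebr. Comb.\vol6\yr2023\pages507-511\endref
\ref\key{J}\by G.D.James\book The representation theory of the symmetric groups\bookinfo Lecture Notes in Math. 682\publ Springer\yr1978\endref
\ref\key{L}\by G.Lusztig\paper Superspecial representations of Weyl groups\jour arXiv preprint\yr2025\endref
\ref\key{M}\by I.G.Macdonald\book Symmetric functions and Hall polynomials\bookinfo 2nd edition\publ Oxford Univ. Press\yr1995\endref
\ref\key{OAI}\by OpenAI\paper A cyclic polytabloid proof of Saxl's conjecture\jour preprint\yr2026\endref
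\ref\key{PPV}\by I.Pak, G.Panova and E.Vallejo\paper Kronecker products, characters, partitions, and the tensor square conjectures\jour Adv. Math.\vol288\yr2016\pages702-731\endref
\ref\key{Se}\by J.-P.Serre\book Linear representations of finite groups\publ Springer\yr1977\endref
\ref\key{S1}\by Z.Slonim\paper The Saxl conjecture\jour arXiv:2612.02906\endref
\ref\key{S2}\by Z.Slonim\paper Kronecker coefficients of large degree and Littlewood-Richardson inequalities\jour arXiv:2611.11593\endref
\ref\key{St}\by J.R.Stembridge\paper Shifted tableaux and the projective representations of symmetric groups\jour Adv. Math.\vol74\yr1989\pages87-134\endref
\ref\key{W}\by D.R.Worley\book A theory of shifted Young tableaux\bookinfo Ph.D. thesis, M.I.T.\yr1984\endref
\endRefs
\enddocument
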